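\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hZ}{\widehat{\Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\SR}{\operatorname{SR}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\dS}{d\text{-}\Sigma}
\newcommand{\gen}[1]{\langle #1\rangle}

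\begin{document}
\title[Scott Complexities of Presburger Groups]{The Scott Complexities of Presburger Groups and Other Regular Ordered Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that countable models of Presburger arithmetic realize every Scott sentence complexity possible for an infinite structure except $\Sigma_3$. This completes a classification of Block, who left $\Sigma_4$ open. We prove Block's conjecture that if an infinite linear order $\LL$ has complexity $\Gamma_\alpha$, then the Presburger group $P_\LL$ has complexity $\Gamma_{1+\alpha}$, and we extend this formula to all Presburger groups of infinite dimension. We also determine the complexities realized by the theory of each dense subgroup of $\R$.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Scott \cite{Scott}, each countable structure $\A$ is the unique countable model of some sentence of $L_{\omega_1,\omega}$, called a \emph{Scott sentence} for $\A$. The simplest form that such a sentence can take, among $\Sigma_\alpha$, $\Pi_\alpha$ and $\dS_\alpha$, is the \emph{Scott sentence complexity} $\SC(\A)$. One may ask which complexities occur in a given class. For linear orders the answer was found by Gonzalez and Rossegger \cite{GR} and by Gonzalez, Harrison-Trainor and Ho \cite{GHH}.

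Block \cite{Block} took up this question for \emph{Presburger groups}, the models of the theory of $(\Z,+,<,0,1)$. His main theorem \cite[Theorem 3.1]{Block} rules out $\Sigma_3$ and realizes every other candidate except $\Sigma_4$, which is left open \cite[Question 6.1]{Block}. We will see in Proposition \ref{sigma4} that $\Sigma_4$ does occur, even for a rigid group with a decidable copy. Thus the complexities of Presburger groups are exactly:
\begin{itemize}
\item $\Pi_\alpha$ for countable $\alpha\geq 2$;
\item $\dS_\alpha$ for countable successor $\alpha\geq 2$;
\item $\Sigma_\alpha$ for countable successor $\alpha\geq 4$.
\end{itemize}
Theorem \ref{main} gives the exact list even when the set of residue sequences of the group is prescribed.

Most of Block's examples have the form $P_\LL=(\bigoplus_{l\in\LL}\Q)\times\Z$ for a linear order $\LL$. For infinite $\LL$ with $\SC(\LL)=\Gamma_\alpha$, he proved that $\SC(P_\LL)\leq\Gamma_{1+\alpha}$ and conjectured equality. Theorem \ref{conjecture} proves this conjecture and answers both parts of \cite[Question 6.2]{Block}. Block's lower bounds use back-and-forth relations and categoricity. We instead translate Scott sentences for the group into Scott sentences for the order, removing one quantifier on the way.

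The method is not confined to the groups $P_\LL$. In Section \ref{skeletons} we attach to each nonstandard Presburger group a relational structure, its \emph{skeleton}, in which addition has been forgotten. Theorem \ref{skeleton} shows that every Presburger group of infinite dimension is related to its skeleton by the same formula.

Presburger arithmetic is the theory of the nontrivial discrete subgroups of $\R$. In Section \ref{dense} we classify the complexities for the theories of all other nontrivial subgroups of $\R$. The models of these continuum many theories are the dense \emph{regular} groups. Each such theory realizes all possible complexities from $\Pi_3$ upward, and Theorem \ref{regular} says exactly which of them realize $\Pi_2$, $\dS_2$ and $\Sigma_3$. We close with two questions in Section \ref{questions}.

\subsection{Scott Analysis}
Structures and languages are countable, apart from auxiliary objects such as $\R$ and $\hZ$. The classes $\Sigma_\alpha$ and $\Pi_\alpha$ are always the infinitary ones, and a $\dS_\alpha$ formula is the conjunction of a $\Sigma_\alpha$ and a $\Pi_\alpha$ formula. We order these complexities by inclusion. If $\Gamma$ is one of them, then $1+\Gamma$ is obtained by replacing its index $\alpha$ with $1+\alpha$. The Scott rank $\SR(\A)$ is the least $\alpha\geq1$ for which $\A$ has a $\Pi_{\alpha+1}$ Scott sentence.

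\begin{theorem}[From \cite{Mon}]\label{orbits}
For $\alpha\geq 1$, a structure has a $\Pi_{\alpha+1}$ Scott sentence if and only if the automorphism orbit of each tuple is $\Sigma_\alpha$-definable. If this holds after naming finitely many elements, then the structure has a $\Sigma_{\alpha+2}$ Scott sentence. \qed
\end{theorem}

\begin{theorem}[From \cite{AGHT,Miller}]\label{possible}
Every structure has a Scott sentence of least complexity. For an infinite structure this is $\Pi_\alpha$ with $\alpha\geq2$, or $\dS_\alpha$ with $\alpha\geq 2$ a successor, or $\Sigma_\alpha$ with $\alpha\geq3$ a successor. \qed
\end{theorem}

We call these complexities \emph{possible}. All of them except $\Pi_2$, $\dS_2$ and $\Sigma_3$ are $\geq\Pi_3$.

\begin{theorem}[From \cite{GHH,GR}]\label{orders}
Every possible complexity other than $\Sigma_3$ is the complexity of an infinite linear order. \qed
\end{theorem}

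Elementary embeddings preserve $\Sigma_1$ formulas in both directions, which gives the following.

\begin{observation}\label{down}
If $\mu:\A\to\B$ is elementary, $\psi$ is $\Pi_2$ and $\B\models\psi(\mu(\bar a))$, then $\A\models\psi(\bar a)$.
\end{observation}

\section{Presburger Arithmetic}

We consider Presburger groups in the language $\{+,<,0,1\}$ and, in Section \ref{dense}, ordered abelian groups in the language $\{+,<,0\}$. Products are ordered lexicographically with the left factor dominant. The \emph{dimension} of a group is the size of a maximal linearly independent subset.

Let $\gen{\bar a}$ be the least pure subgroup containing $\bar a$ and the constants. Its elements are the values at $\bar a$ of the \emph{rational forms} $(k_0+\sum k_ix_i)/n$, where $k_0=0$ if $1$ is not in the language. Whether a form has a value at $\bar a$ depends only on the first order type of $\bar a$. If $\bar a$ and $\bar a'$ have the same type, then $\bar a\mapsto\bar a'$ extends uniquely to an isomorphism $\gen{\bar a}\to\gen{\bar a'}$.

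For a Presburger group $P$, let $\rho:P\to\hZ$ send $a$ to its \emph{residue} $(a\bmod n)_{n\geq1}$. By quantifier elimination, the type of $\bar a$ is determined by the residues of the $a_i$ and the signs of the elements $k_0+\sum k_ia_i$. Each type is therefore defined by a $\Pi_1$ formula. Moreover, each $\gen{\bar a}$ is a Presburger group, and embeddings between Presburger groups are elementary. See \cite{Jer} for these facts.

The quotient $P/\Z$ is an ordered $\Q$-vector space, and $\rho$ induces a linear map from it to the $\Q$-vector space $W=\hZ/\Z$. Conversely, given an ordered $\Q$-vector space $V$ and a linear map $f:V\to W$, put
$$P(V,f)=\{(v,r)\in V\times\hZ: f(v)=r+\Z\}.$$
Declare $(v,r)$ positive if $v>0$, or if $v=0$ and $r$ is a positive integer. If $r=ns+i$ with $s\in\hZ$ and $0\leq i<n$, then $(v/n,s)\in P(V,f)$. Hence $P(V,f)$ is a Presburger group with $\rho(v,r)=r$. We call $v$ the \emph{image} of $(v,r)$. An embedding $\mu:V\to V$ of ordered vector spaces with $f\mu=f$ induces the self-embedding $(v,r)\mapsto(\mu(v),r)$.

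A \emph{residue group} is a countable group $R$ with $\Z\leq R\leq\hZ$ and $R/\Z$ divisible. By the above, these are exactly the groups $\rho(P)$.

The lowest complexities are essentially settled in \cite{Block}. We include the short proof.

\begin{lemma}\label{low}
We have $\SC(\Z)=\Pi_2$. A nonstandard Presburger group of finite dimension has complexity $\dS_2$. One of infinite dimension has no $\Sigma_3$ Scott sentence.
\end{lemma}

\begin{proof}
Suppose that $1,\bar a$ is a maximal independent tuple in $P$. Then $P$ is characterized by the Presburger axioms and an upper bound on the dimension, which are $\Pi_2$, together with the $\Sigma_2$ statement that the type of $\bar a$ is realized. For $P=\Z$ the last statement is unnecessary. No other $P$ has a $\Pi_2$ Scott sentence, by Observation \ref{down} applied to $\Z\subseteq P$. The first two claims now follow from Theorem \ref{possible}.

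By the same observation, a $\Sigma_3$ sentence that holds in $P$ with witness $\bar a$ also holds in the finite-dimensional group $\gen{\bar a}$. This proves the last claim.
\end{proof}

\subsection{Separated Tuples}
For $b>0$ define the \emph{ratio}
$$(a:b)=\sup\{m/n: n>0,\ mb\leq na\}\in[-\infty,\infty].$$
It is additive in $a$ where it is finite, and each condition $(x:y)=\lambda$ is $\Pi_1$. Positive elements $a,b$ lie in the same (Archimedean) \emph{class}, written $a\sim b$, if $0<(a:b)<\infty$. We write $a\ll b$ if $(a:b)=0$. Let $G^+$ be the set of positive elements of $G$, with the integers removed when $G$ is a Presburger group.

\begin{definition}
A tuple $\bar a$ from $G^+$ is \emph{separated} if, for each $j$, the family of reals $(a_i:a_j)$ with $a_i\sim a_j$ is linearly independent over $\Q$. In a Presburger group $P$, the \emph{data} of a tuple from $P^+$ are its residues and its pairwise ratios.
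\end{definition}

This is the usual notion of valuation independence, and the next lemma is standard; compare \cite{Brown,Harnik,LJ}.

\begin{lemma}\label{separated}
Let $\bar a$ be separated.
\begin{enumerate}
\item The tuple $\bar a$ is linearly independent, and its ratios determine the signs of all elements $k_0+\sum k_ia_i$. In a Presburger group, its data therefore determine its type.
\item For each $\bar c$ there is $\bar b$ such that $\bar a\bar b$ is separated and $\gen{\bar a\bar b}=\gen{\bar a\bar c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $a_j$ be the largest entry with $k_j\neq0$. The ratio of $k_0+\sum k_ia_i$ to $a_j$ is $\sum_{a_i\sim a_j}k_i(a_i:a_j)$, which is nonzero.

For (2), it suffices to treat one element $c\notin\gen{\bar a}$. Consider the positive elements $kc+\sum k_ia_i$ with $k\neq0$. They belong to $G^+$. They meet only finitely many classes, since elements of distinct classes are independent. Choose such an element $b$ in the least of these classes. If $\bar ab$ were not separated, there would be integers $m\neq0$ and $m_i$ with $|mb+\sum m_ia_i|\ll b$, contrary to the choice of $b$.
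\end{proof}

\section{Scott Complexities of Presburger Groups}

The goal of this section is the following classification.

\begin{theorem}\label{main}
Let $R$ be a residue group. The Scott sentence complexities of the Presburger groups $P$ with $\rho(P)=R$ are exactly:
\begin{itemize}
\item all possible complexities $\geq\Pi_3$;
\item $\dS_2$, provided that $R$ has finite dimension;
\item $\Pi_2$, provided that $R=\Z$.
\end{itemize}
In particular, Presburger groups realize every possible complexity except $\Sigma_3$.
\end{theorem}

\subsection{Translating Formulas}
We will make three comparisons between a class of groups and a class of relational structures, so we first isolate what they have in common.

\begin{definition}\label{projection}
Let $\K$ be a class of ordered abelian groups in one of our two languages, and let $\CC$ be a class of nonempty relational structures. A \emph{projection} of $\K$ onto $\CC$ assigns to each $G\in\K$ a structure $S(G)\in\CC$, a set $D_G\subseteq G$ and a surjection $\pi:D_G\to S(G)$. It also assigns to certain tuples of $G$, called \emph{good}, a \emph{label} from a fixed countable set. We write $\pi(\bar a)$ for the tuple of images of those entries of $\bar a$ that lie in $D_G$, and we require the following.
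\begin{itemize}
\item[(P1)] $\K$ is axiomatized by a $\Pi_3$ sentence and $\CC$ by a $\Pi_2$ sentence. Every member of $\CC$ is isomorphic to some $S(G)$.
\item[(P2)] The set $D_G$, and the preimages under $\pi$ of all atomic relations (including equality) and their negations, are defined by $\Sigma_2$ formulas that do not depend on $G$.
\item[(P3)] The empty tuple is good and always has the same label. Tuples with the same label, even in different groups, have the same type, and their entries in the domain of $\pi$ occupy the same positions.
\item[(P4)] For each good $\bar a$ and each $\bar c$, there is $\bar b$ such that $\bar a\bar b$ is good and $\bar c$ lies in $\gen{\bar a\bar b}$.
\item[(P5)] For all labels $\sigma,\tau$ there is a finitary quantifier free formula $\theta_{\sigma,\tau}$ such that, whenever $\bar a$ has label $\sigma$ in $G\in\K$,
$$\{\pi(\bar b):\bar a\bar b\text{ has label }\tau\}=\{\bar w:S(G)\models\theta_{\sigma,\tau}(\pi(\bar a),\bar w)\}.$$
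\end{itemize}
\end{definition}

Fix a projection. Part (1) of the next lemma is the familiar pull-back of formulas. The main point is part (2), which starts from a substitution like the one denoted $\phi^\#$ in \cite{Block}. A quantifier is saved because labels already decide all $\Pi_1$ formulas.

\begin{lemma}\label{translate}
Let $\alpha\geq1$.
\begin{enumerate}
\item For each $\Sigma_\alpha$ formula $\varphi$ in the language of $\CC$ there is a $\Sigma_{1+\alpha}$ formula $\varphi^*$ such that, for all $G\in\K$ and all $\bar a$ from $D_G$,
$$G\models\varphi^*(\bar a)\iff S(G)\models\varphi(\pi(\bar a)).$$
\item For each $\Sigma_{1+\alpha}$ formula $\varphi$ in the language of $\K$ and each label $\sigma$ there is a $\Sigma_\alpha$ formula $\varphi^\sigma$ such that, for all $G\in\K$ and all $\bar a$ with label $\sigma$,
$$G\models\varphi(\bar a)\iff S(G)\models\varphi^\sigma(\pi(\bar a)).$$
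\end{enumerate}
The same holds with $\Pi$ or $\dS$ in place of $\Sigma$.
\end{lemma}

\begin{proof}
At each level, the last assertion follows by taking negations and conjunctions. For (1), condition (P2) gives $\Sigma_2$ translations of finitary quantifier free formulas. Restricting quantifiers to $D_G$ then gives $\Sigma_2$ translations of $\Sigma_1$ formulas, and the general case follows by induction in the same way.

We prove (2) by induction on $\alpha$. We may translate one disjunct at a time, so let $\varphi(\bar x)$ be $\exists\bar z\,\psi(\bar x,\bar z)$, where $\psi$ is $\Pi_{1+\beta}$ and $0\leq\beta<\alpha$. Consider the countably many pairs $(\tau,\bar t)$ in which $\tau$ is the label of some extension of a tuple with label $\sigma$, and $\bar t(\bar x,\bar y)$ is a tuple of rational forms having values at the tuples with label $\tau$. After clearing denominators,
$$\psi_{\bar t}(\bar x,\bar y):=\forall\bar z\,[\bar z=\bar t(\bar x,\bar y)\rightarrow\psi(\bar x,\bar z)]$$
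is a $\Pi_{1+\beta}$ formula. If $\beta\geq1$, induction provides a $\Pi_\beta$ formula $\psi_{\bar t}^\tau$. If $\beta=0$, then by (P3) the formula $\psi_{\bar t}$ has the same truth value at all tuples with label $\tau$, and we let $\psi_{\bar t}^\tau$ be that truth value. Define the $\Sigma_\alpha$ formula
$$\varphi^\sigma(\bar u):=\bigvee_{(\tau,\bar t)}\exists\bar w\,[\theta_{\sigma,\tau}(\bar u,\bar w)\wedge\psi_{\bar t}^\tau(\bar u,\bar w)].$$

Suppose that $G\models\psi(\bar a,\bar c)$. By (P4) we can write $\bar c=\bar t(\bar a,\bar b)$ with $\bar a\bar b$ good, and then $\pi(\bar b)$ witnesses $\varphi^\sigma(\pi(\bar a))$. Conversely, suppose that $\bar w$ witnesses the disjunct $(\tau,\bar t)$. By (P5) there is $\bar b$ such that $\pi(\bar b)=\bar w$ and $\bar a\bar b$ has label $\tau$. Then $\bar t(\bar a,\bar b)$ witnesses $\varphi(\bar a)$.
\end{proof}

\begin{proposition}\label{transfer}
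Let $G,H\in\K$.
\begin{enumerate}
\item $G\cong H$ if and only if $S(G)\cong S(H)$.
\item For each $\Gamma\geq\Pi_2$, the structure $S(G)$ has a $\Gamma$ Scott sentence if and only if $G$ has a $1+\Gamma$ Scott sentence.
\item If $S(G)$ is infinite and $G$ has no $\Sigma_3$ Scott sentence, then $\SC(G)=1+\SC(S(G))$.
\end{enumerate}
\end{proposition}

\begin{proof}
The forward direction of (1) follows from (P2). Conversely, let $h:S(G)\to S(H)$ be an isomorphism. Consider the pairs of good tuples $\bar a$ in $G$ and $\bar a'$ in $H$ that have a common label $\sigma$ and satisfy $h(\pi(\bar a))=\pi(\bar a')$. By (P3) there is such a pair, and each one induces an isomorphism $\gen{\bar a}\to\gen{\bar a'}$. Given $c\in G$, use (P4) to find $\bar a\bar b$ with some label $\tau$ and $c\in\gen{\bar a\bar b}$. Since $h$ preserves $\theta_{\sigma,\tau}$, (P5) gives $\bar b'$ such that $\bar a'\bar b'$ has label $\tau$ and $\pi(\bar b')=h(\pi(\bar b))$. The same works for $c\in H$, so these isomorphisms form a back-and-forth system.

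For (2), let $\kappa$ and $\chi$ axiomatize $\K$ and $\CC$ as in (P1). If $\varphi$ is a Scott sentence for $S(G)$, then $\kappa\wedge\varphi^*$ is one for $G$, by (1). Now let $\varphi$ be a Scott sentence for $G$ and let $\sigma$ be the label of the empty tuple. Every model of $\chi\wedge\varphi^\sigma$ is isomorphic to $S(H)$ for some $H\models\varphi$, so $\chi\wedge\varphi^\sigma$ is a Scott sentence for $S(G)$. The conjuncts $\kappa$ and $\chi$ cost nothing, because $1+\Gamma\geq\Pi_3$ and $\Gamma\geq\Pi_2$.

In (3) we have $\SC(S(G))\geq\Pi_2$ and $\SC(G)\geq\Pi_3$. The map $\Gamma\mapsto1+\Gamma$ is an order isomorphism from the complexities $\geq\Pi_2$ onto those $\geq\Pi_3$, so (2) gives the result.
\end{proof}

\subsection{Finding the Complexities}
Let $V_\LL=\bigoplus_{l\in\LL}\Q$, where an element has the sign of its coordinate at the largest point of its support. Given a residue group $R$, put $B=R/\Z$ and order $B$ by means of a fixed injective linear map $\iota:B\to\R$. Define
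$$P_\LL^R=P(B\times V_\LL,f),\qquad f(b,v)=b.$$
Then $\rho(P^R_\LL)=R$ and $P_\LL^\Z=P_\LL$.

\begin{theorem}\label{conjecture}
For every nonempty linear order $\LL$ we have $\SR(P_\LL^R)=1+\SR(\LL)$. If $\LL$ is infinite, or if $R=\Z$ and $|\LL|>1$, then $\SC(P_\LL^R)=1+\SC(\LL)$.
\end{theorem}

\begin{proof}
For a Presburger group $P$ with $\rho(P)=R$, write $\iota(a)$ for $\iota(\rho(a)+\Z)$ and put $D_P=\{a\in P^+:\iota(a)=0\}$. Let $\K$ consist of those $P$ such that $\rho(P)=R$, $D_P\neq\emptyset$, and for all $a,b\in P^+$:
\begin{itemize}
\item[(i)] $\iota(a)\geq0$;
\item[(ii)] if $\iota(b)>0$, then $(a:b)=\iota(a)/\iota(b)$;
\item[(iii)] if $\iota(a)=\iota(b)=0$, then $(a:b)\in\Q\cup\{\infty\}$.
\end{itemize}
Conditions (i)--(iii) say that the data of every pair from $P^+$ lie in a certain countable set. Having given data is $\Pi_1$, so this statement is $\Pi_3$. The other conditions are $\Pi_3$ as well.

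Let $\CC$ be the class of nonempty linear orders, let $S(P)$ be the ordered set of classes meeting $D_P$, and let $\pi$ be the quotient map. We have $P_\LL^R\in\K$ and $S(P^R_\LL)\cong\LL$, which proves (P1). The set $D_P$ is $\Sigma_2$ and $\ll$ is $\Pi_1$, which proves (P2). Take the separated tuples as the good ones, labeled by their data. Lemma \ref{separated} gives (P3) and (P4).

For (P5), let $\theta_{\sigma,\tau}$ be false unless the data $\tau$ extend $\sigma$. If they do, let it describe the order in which $\tau$ places the classes of the entries from $D_P$. These classes are distinct, by (iii) and separatedness. The inclusion from left to right is clear. Conversely, suppose that $\theta_{\sigma,\tau}(\pi(\bar a),\bar w)$ holds. At each new position where $\tau$ prescribes an integer residue, take an element of $D_P$ in the class given by $\bar w$, and add an integer to correct its residue. At every other new position take any element with the prescribed residue; it lies in $P^+$ by (i). Ratios between entries from $D_P$ are now fixed by the order, and all other ratios are fixed by (ii). Hence the resulting tuple has label $\tau$.

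We may therefore apply Proposition \ref{transfer}. Together with Lemma \ref{low}, it gives the formula for $\SR$, and the formula for $\SC$ when $\LL$ is infinite. If $1<|\LL|<\infty$, then $\SC(\LL)=\dS_1$, while $\SC(P_\LL)=\dS_2$ by Lemma \ref{low}.
\end{proof}

\begin{remark}
The sentence used in \cite{Block} to axiomatize the groups $P_\LL$ requires Archimedean equivalent divisible elements to be rational multiples of one another. This fails for $x$ and $x+y$ when $x,y$ are divisible and $0<y\ll x$. Condition (iii) is the appropriate replacement.
\end{remark}

Since no linear order has complexity $\Sigma_3$ \cite{GR}, no $P_\LL$ has complexity $\Sigma_4$. We obtain $\Sigma_4$ from the ratios inside a single class.

\begin{proposition}\label{sigma4}
For every residue group $R$ there is a Presburger group $P$ with $\rho(P)=R$ and $\SC(P)=\Sigma_4$. There is also a rigid Presburger group of complexity $\Sigma_4$ with a decidable copy.
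\end{proposition}

\begin{proof}
Since $e$ is transcendental, the reals $e^q$ with $q\in\Q$ are linearly independent. Let
$$A=\operatorname{span}_\Q\{e^q:q\in\Q,\ q>0\}\subseteq\R,$$
and let $s:A\to\Q$ be the linear map sending each $e^q$ to $1$. Put $P=P(B\times A,f)$, where $f(b,x)=b+s(x)w$. For the first assertion take $B=R/\Z$ and $w=0$. For the second take $B=0$ and $w=r+\Z$, with $r\in\hZ\setminus\Z$ computable. In both cases fix $a\in P$ with image $(0,e)$. An element with image $(b,x)$ has finite ratio to $a$ exactly when $b=0$, and the ratio is then $x/e$.

Suppose that $\bar c$ and $\bar d$ have the same type over $a$. Their residues agree, so their images have the form $(b_i,x_i)$ and $(b_i,y_i)$. If $\sum k_ib_i=0$, then comparing ratios to $a$ gives $\sum k_ix_i=\sum k_iy_i$. Hence there is a linear map $g:B\to A$ with $g(b_i)=y_i-x_i$. The automorphism $(b,x)\mapsto(b,x+g(b))$ of $B\times A$ preserves $f$, since $w=0$ or $B=0$. It induces an automorphism of $P$ that fixes $a$ and takes $\bar c$ to $\bar d$. Thus all orbits over $a$ are $\Pi_1$-definable, and $P$ has a $\Sigma_4$ Scott sentence by Theorem \ref{orbits}.

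Next we show that the orbit of $a$ is not $\Sigma_3$-definable. Suppose that $P\models\psi(a,\bar c)$, where $\psi$ is $\Pi_2$. For rational $\epsilon\in(0,1)$, the map $(b,x)\mapsto(b,e^\epsilon x)$ preserves $f$, and so induces an elementary embedding $\mu_\epsilon:P\to P$. Its range consists of the elements with image in $B\times e^\epsilon A$. Only finitely many exponents occur in the images of $a$ and $\bar c$, so for small $\epsilon$ we can write $a\bar c=\mu_\epsilon(a'\bar c')$. Observation \ref{down} gives $P\models\psi(a',\bar c')$.

The image of $a'$ is $(0,e^{1-\epsilon})$. Any element with image $(0,e^\epsilon)$ has ratio $e^{\epsilon-1}$ to $a$. No element has this ratio to $a'$, because $1\notin A$. Thus every $\Sigma_3$ formula true of $a$ is true of an element outside its orbit. By Theorem \ref{orbits}, $P$ has no $\Pi_4$ Scott sentence, and so $\SC(P)=\Sigma_4$.

Finally, consider the second group. An automorphism of $P$ induces an automorphism of the ordered group $A$, which must be multiplication by a real $\lambda>0$. Both $\lambda$ and $\lambda^{-1}$ lie in $e^{-1}A$, so they are Laurent polynomials in some $e^{1/n}$. Hence $\lambda=ce^q$ with $c,q\in\Q$. Now $\lambda A=A$ forces $q=0$, and preservation of $f$ forces $c=1$. The automorphism fixes all images and residues, so it is the identity.

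Working in $\hZ\otimes\Q$, we can identify $P$ with $\{(x,t)\in A\times\Q:s(x)r+t\in\hZ\}$. This is a computable subgroup of a computable ordered group. By quantifier elimination it is a decidable structure.
\end{proof}

\begin{remark}
No rigid Presburger group is more complex. By \cite{Jer}, the kernel of $\rho$ in such a group is either trivial, or Archimedean and cofinal. Each element is therefore determined by its residue and, in the second case, its ratio to a fixed positive element of the kernel. Theorem \ref{orbits} then gives a $\Sigma_4$ Scott sentence.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Theorems \ref{orders} and \ref{conjecture} realize all possible complexities $\geq\Pi_3$ other than $\Sigma_4$, and Proposition \ref{sigma4} realizes $\Sigma_4$. By Lemma \ref{low}, $\Sigma_3$ never occurs, $\Pi_2$ occurs exactly for $\Z$, and $\dS_2$ occurs exactly for nonstandard groups of finite dimension. If $P$ has finite dimension, so does $\rho(P)$. Conversely, if $R$ has finite dimension, so does the nonstandard group $P^R_\LL$ with $|\LL|=1$.
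\end{proof}

\section{Arbitrary Presburger Groups}\label{skeletons}

In general the order on the classes does not determine a Presburger group. We add the ratios and residues, which were used by Harnik \cite{Harnik} and Llewellyn-Jones \cite{LJ} to study recursively saturated models.

\begin{definition}
Let $P$ be a nonstandard Presburger group. The \emph{color} of $a\in P$ is $c(a)=\rho(a)+\Z\in W$. The \emph{skeleton} $\Sk(P)$ is the quotient of $P^+$ that identifies $a$ with $b$ when $(a:b)=1$ and $c(a)=c(b)$. It has a unary relation for each color and a binary relation for each ratio that occurs.
\end{definition}

We freely add countably many empty relations to a skeleton. This does not affect the existence of a $\Gamma$ Scott sentence for $\Gamma\geq\Pi_2$.

\begin{theorem}\label{skeleton}
A nonstandard Presburger group $P$ is determined up to isomorphism by its skeleton, and $\SR(P)=1+\SR(\Sk(P))$. Moreover,
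$$\SC(P)=\begin{cases}\dS_2&\text{if $P$ has finite dimension},\\ 1+\SC(\Sk(P))&\text{otherwise}.\end{cases}$$
\end{theorem}

The main task is to axiomatize the skeletons. Fix a countable subfield $F\subseteq\R$ and a countable subspace $B\subseteq W$. Let $\K$ be the $\Pi_3$ class of nonstandard Presburger groups whose colors lie in $B$ and whose finite ratios lie in $F$. Let $\CC$ be the class of nonempty structures satisfying the following $\Pi_2$ conditions.
\begin{itemize}
\item[(S1)] Each element has exactly one color $c(u)\in B$, and each ordered pair has exactly one ratio $(u:v)\in F_{\geq0}\cup\{\infty\}$. We have $u=v$ if and only if $(u:v)=1$ and $c(u)=c(v)$.
\item[(S2)] $(v:u)=(u:v)^{-1}$, and $(u:w)=(u:v)(v:w)$ when both factors are finite.
\item[(S3)] For each $u$, the set
$$E_u=\{0\}\cup\{\pm((v:u),c(v)):(v:u)<\infty\}$$
is a $\Q$-subspace of $F\times B$.
\end{itemize}

\begin{lemma}\label{realize}
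Up to isomorphism, $\CC$ is the class of skeletons of members of $\K$.
\end{lemma}

\begin{proof}
Skeletons clearly satisfy (S1) and (S2). If $a$ represents $u$, then $E_u$ is the image of a convex subspace of $P/\Z$ under the linear map $x\mapsto((x:a),c(x))$. This gives (S3).

Now let $N\in\CC$. The relation $(u:v)<\infty$ is a total preorder on $N$. Choose a point $u_\gamma$ in each of its classes $\gamma$, and put $\ell(v)=(v:u_\gamma)$ for $v\in\gamma$. An element $v$ of $\gamma$ is determined by $\ell(v)$ and $c(v)$. Call $X\subseteq N$ \emph{independent} if each family $(\ell(v))_{v\in X\cap\gamma}$ is linearly independent over $\Q$.

For independent $X$, let $V_X$ be the vector space with basis $X$, and extend $c$ to a linear map $f:V_X\to B$. For nonzero $y=\sum q_vv$, let $\gamma(y)$ be the largest class meeting its support, and put $\ell(y)=\sum_{v\in X\cap\gamma(y)}q_v\ell(v)\neq0$. Order $V_X$ by declaring $y>0$ when $\ell(y)>0$. With $\gamma=\gamma(y)$, condition (S3) gives
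$$(\ell(y),f(y))=\sum_{q_v\neq0}q_v\,((v:u_\gamma),c(v))\in E_{u_\gamma}.$$
So for $y>0$ there is a unique $h(y)\in\gamma$ with $\ell(h(y))=\ell(y)$ and $c(h(y))=f(y)$. The map $h$ preserves ratios and colors, and therefore induces an embedding of $\Sk(P(V_X,f))$ into $N$. Its values do not change when $X$ is enlarged. It remains to choose $X$ so that $h$ is onto.

Since $N$ is countable, it suffices to show the following: for finite independent $X$ and $u\in N$, some finite independent extension of $X$ puts $u$ in the range of $h$. Let $\gamma$ be the class of $u$. We use induction on the number of classes $\leq\gamma$ that meet $X$.

If $\ell(u)$ is not in the span of $\ell[X\cap\gamma]$, add $u$ to $X$. Otherwise $X$ meets $\gamma$, and there is $y\in V_X$ with $\gamma(y)=\gamma$ and $\ell(y)=\ell(u)$. Put $z=c(u)-f(y)$, so that $(0,z)\in E_{u_\gamma}$. If $z=0$, then $h(y)=u$. If not, then $z=\pm c(v)$ for some $v$ in a class below $\gamma$. By induction we can extend $X$ so that $v=h(y')$ for some $y'$. Then $h(y\pm y')=u$.
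\end{proof}

\begin{proof}[Proof of Theorem \ref{skeleton}]
Choose $F$ and $B$ so that the groups in question belong to $\K$. Put $D_P=P^+$ and $S(P)=\Sk(P)$, and let $\pi$ be the quotient map. Take the separated tuples as the good ones, labeled by their data. Lemma \ref{realize} gives (P1), and Lemma \ref{separated} gives (P3) and (P4). Each set in (P2) is a countable union of sets specified by data, and so is $\Sigma_2$.

For (P5), if $\tau$ extends $\sigma$, let $\theta_{\sigma,\tau}$ list the ratios and colors prescribed by $\tau$; otherwise let it be false. Given $\bar w$ satisfying $\theta_{\sigma,\tau}(\pi(\bar a),\bar w)$, choose any representatives $\bar b$ and add integers to correct their residues. This changes neither $\pi(\bar b)$ nor any ratio, so $\bar a\bar b$ has label $\tau$.

If $P$ has infinite dimension, then it has arbitrarily long separated tuples. The map $\pi$ is injective on each of them, so $\Sk(P)$ is infinite. All the claims now follow from Proposition \ref{transfer} and Lemma \ref{low}.
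\end{proof}

\section{Dense Regular Groups}\label{dense}

Let $T$ be the theory of a dense subgroup $H$ of $\R$ in the language $\{+,<,0\}$. For each prime $p$, let $n_p\in\N\cup\{\infty\}$ be the dimension of $H/pH$ over $\mathbb F_p$. We use three known facts.
\begin{itemize}
\item The models of $T$ are the nontrivial ordered abelian groups $G$ with the same invariants $n_p$ in which each $nG$, for $n\geq1$, meets every interval $(a,b)$ with $a<b$ \cite{RZ}. In particular, $T$ is axiomatized by a $\Pi_3$ sentence.
\item $T$ eliminates quantifiers once predicates for the subgroups $nG$ are added \cite{Weis}.
\item An ordered abelian group has a $\Sigma_3$ Scott sentence if and only if it has finite dimension. This is the relativized form of a theorem of \cite{GLS}; see \cite[Corollary 4.4]{Block}.
\end{itemize}

\begin{theorem}\label{regular}
The Scott sentence complexities of the countable models of $T$ are exactly:
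\begin{itemize}
\item all possible complexities $\geq\Pi_3$;
\item $\Sigma_3$, provided that $\sup_pn_p<\infty$ and infinitely many $n_p$ are nonzero;
\item $\dS_2$, provided that $\sup_pn_p<\infty$;
\item $\Pi_2$, provided that every $n_p$ is zero.
\end{itemize}
\end{theorem}

\subsection{Full Groups}
The new difficulty is that divisibility need not be a $\Pi_1$ condition, so types need not be $\Sigma_2$-definable. We therefore restrict attention to subgroups that are as far from divisible as $T$ allows.

\begin{definition}
A torsion-free abelian group $M$ of finite dimension $k$ is \emph{full} if $\dim M/pM=\min(k,n_p)$ for all $p$, and a single finite subset of $M$ spans $M/pM$ for all $p$.
\end{definition}

The second condition is a form of quotient divisibility \cite{BP}. For $i\geq1$ let $Z_i=\Z[1/p:n_p<i]$. The groups $0$ and $Z_1$ are full. For an independent $k$-tuple $\bar a$ in $G$, put
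$$\Lambda(\bar a)=\Big\{\bar q\in\Q^k:\sum q_ia_i\in G\Big\},$$
where the sum is computed in the divisible hull $\Q G$. As a group, $\Lambda(\bar a)\cong\gen{\bar a}$.

\begin{lemma}\label{definable}
Let $\Z^k\leq\Lambda\leq\Q^k$ be full. There is a $\Sigma_2$ formula that defines, in each $G\models T$, the independent tuples $\bar a$ with $\Lambda(\bar a)=\Lambda$.
\end{lemma}

\begin{proof}
Let $X\subseteq\Lambda$ be a finite set spanning every $\Lambda/p\Lambda$. It is $\Sigma_2$ to say that $\bar a$ is independent and $X\subseteq\Lambda(\bar a)\subseteq\Lambda$. Suppose this holds, and put $N=\Lambda(\bar a)$. As $N$ is isomorphic to a $k$-dimensional pure subgroup of $G$, we have $\dim N/pN\leq\min(k,n_p)$. The map $N/pN\to\Lambda/p\Lambda$ is onto, so it is also injective. Hence the torsion group $\Lambda/N$ has no element of prime order, and $N=\Lambda$.
\end{proof}

\begin{lemma}\label{amalgam}
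Let $M_0,M_1,M_2$ be full subgroups of a $\Q$-vector space. Suppose that $M_0$ is a pure subgroup of both $M_1$ and $M_2$, and that $\Q M_1\cap\Q M_2=\Q M_0$. Then there is a full group $M\subseteq\Q M_1+\Q M_2$ containing $M_1$ and $M_2$ as pure subgroups.
\end{lemma}

\begin{proof}
Put $N=M_1+M_2$, $k_i=\dim M_i$ and $k=k_1+k_2-k_0$. Since $N/M_1\cong M_2/M_0$, the group $M_1$ is pure in $N$, and likewise so is $M_2$. Fix $p$, and put $r_i=\min(k_i,n_p)$ and $m=\min(k,n_p)$. Then $\dim N/pN=r_1+r_2-r_0$. This equals $k$ if $k_1,k_2\leq n_p$, and is at least $n_p$ otherwise. Thus $\dim N/pN\geq m\geq r_1,r_2$.

A vector space is never the union of two proper subspaces. By factoring out one line at a time, we therefore obtain a surjection $N/pN\to\mathbb F_p^m$ that is injective on $M_1/pM_1$ and on $M_2/pM_2$. The $p$-adic completion of $N$ is a free module over the $p$-adic integers $\Z_p$, so this surjection lifts to a homomorphism $N\to\Z_p^m$. Extend the lift to $\phi_p:\Q N\to\Q_p^m$.

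Let $M$ be the set of $v\in\Q N$ such that, for every $p$, the coordinates of $\phi_p(v)$ lie in $\Z_p$. Then $N\subseteq M$, and $v\in M$ lies in $pM$ exactly when $\phi_p(v)\equiv0\pmod p$. Hence $M/pM\cong\mathbb F_p^m$, and $N$ maps onto it. The finite spanning sets for $M_1$ and $M_2$ together show that $M$ is full. Finally, $M_i\cap pM=pM_i$ for all $p$ and $i=1,2$, so both $M_i$ are pure in $M$.
\end{proof}

Two finite-dimensional groups can be glued along pure subgroups in only countably many ways. We may therefore fix a class $\F$ of full groups, consisting of countably many isomorphism types and containing $0$ and $Z_1$, such that $M$ in Lemma \ref{amalgam} can be chosen in $\F$ whenever $M_0,M_1,M_2\in\F$.

\subsection{Coding Colored Orders}
In this subsection $\CC$ is the $\Pi_2$ class of nonempty linear orders with no least element in which each point has exactly one color from $\N$.

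\begin{lemma}\label{colored}
Every possible complexity is realized in $\CC$.
\end{lemma}

\begin{proof}
For a nonempty linear order $\LL$, let $\LL'=\omega^*+\LL$, where $\LL$ has color $0$ and the new points have colors $1,2,\dots$ from right to left. Being of this form is a $\Pi_2$ condition. A sentence about $\LL$ becomes a sentence about $\LL'$ by relativization to color $0$. A sentence about $\LL'$ becomes a sentence about $\LL$ by splitting each quantifier into countably many cases, one for $\LL$ and one for each new point. Neither translation raises complexity, so $\SC(\LL')=\SC(\LL)$ for infinite $\LL$. By Theorem \ref{orders}, only $\Sigma_3$ remains.

For this we adapt Ehrenfeucht's example; compare \cite[Example 2.5]{GRT}. In $\Q$, give $-1/n$ color $n$ for $n\geq1$, and give all other points color $0$. Over the point $0$, each orbit is $\Sigma_1$-definable by specifying the order of the tuple relative to $0$ and finitely many of the points $-1/n$. So there is a $\Sigma_3$ Scott sentence.

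Now take a tuple $(0,\bar b)$, and add $1$ to its nonnegative entries to get $(1,\bar b')$. Any finite configuration over $(1,\bar b')$ can be copied over $(0,\bar b)$: fix the negative points, subtract $1$ from the points $\geq1$, and send the points of $[0,1)$ to points of color $0$ just below $0$. So every $\Pi_1$ formula true of $(0,\bar b)$ is true of $(1,\bar b')$. Thus the orbit $\{0\}$ is not $\Sigma_2$-definable, and there is no $\Pi_3$ Scott sentence.
\end{proof}

\begin{proposition}\label{dense projection}
There is a projection of a class $\K$ of models of $T$ onto $\CC$.
\end{proposition}

\begin{proof}
List the real quadratic fields as $K_0,K_1,\dots$. Call $G$ \emph{quadratic} if all its finite ratios lie in $\bigcup_nK_n$, and for each $a>0$ some ratio $(x:a)$ is finite and irrational. This is a $\Pi_3$ condition. A $\Q$-subspace of $\R$ that lies in $\bigcup_nK_n$ and properly contains $\Q$ is one of the $K_n$. So the finite ratios $(x:a)$ span a single $K_n$, which depends only on the class of $a$. Give that class color $n$.

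Let $S(G)$ be the resulting colored order of classes, with $D_G=G^+$ and $\pi$ the quotient map. The class of $a$ has color $n$ exactly when $(x:a)\in K_n\setminus\Q$ for some $x$. This is $\Sigma_2$, and so is having some other color. Hence (P2) holds. For $\LL\in\CC$ let $U_\LL=\bigoplus_{l\in\LL}K_{n(l)}$, where $n(l)$ is the color of $l$, ordered like $V_\LL$. This group is quadratic, and we identify $S(U_\LL)$ with $\LL$.

A label has two parts. The first is the table of ratios of a separated $k$-tuple, in some $U_\LL$, that has exactly two entries in each class it meets. The second is a group $\Lambda\in\F$ with $\Z^k\leq\Lambda\leq\Q^k$. A tuple $\bar a$ of positive elements has this label if it has these ratios and $\Lambda(\bar a)=\Lambda$. There are countably many labels, and each is $\Sigma_2$-definable in models of $T$ by Lemma \ref{definable}. Lemma \ref{separated} and quantifier elimination give (P3).

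Say that $\tau$ extends $\sigma$ if its table and its group restrict to those of $\sigma$ on the initial coordinates. (A group is restricted by intersecting it with the coordinate subspace.) In that case let $\theta_{\sigma,\tau}$ describe the order, equalities and colors of classes dictated by the table of $\tau$. Otherwise let it be false. The inclusion from left to right in (P5) is then automatic.

Let $\K$ consist of the quadratic models of $T$ that have no least class and satisfy (P4) and the other inclusion in (P5). The last two requirements are conjunctions of sentences $\forall\bar x\,(\varphi\to\psi)$ with $\varphi$ and $\psi$ both $\Sigma_2$. Hence $\K$ is $\Pi_3$. It remains to find, for each $\LL\in\CC$, some $G\in\K$ with $S(G)\cong\LL$.

\medskip\noindent\emph{Construction.}
In the manner of Fra\"iss\'e, we build subgroups $0=G_0\subseteq G_1\subseteq\cdots$ of $U_\LL$, each in $\F$ and pure in the next. To \emph{adjoin} an element $x\notin\Q G_s$ means to amalgamate $G_s$ with $Z_1x$ over $0$, using Lemma \ref{amalgam}. We schedule each of the following countably many tasks infinitely often.
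\begin{itemize}
\item[(a)] Given a finite $X\subseteq\LL$, enlarge it so that $G_s\subseteq U_X=\bigoplus_{l\in X}K_{n(l)}$. Adjoin elements until $\Q G_{s+1}=U_X$.
\item[(b)] Given $u<u'$ in $U_\LL$, adjoin an element of $(u,u')$ outside $\Q G_s$. As $\LL$ has no least element, we obtain one by adding to the midpoint a nonzero element of a sufficiently low summand.
\item[(c)] Given $\bar a,\sigma,\tau,\bar w$, act if $\bar a$ lies in $G_s$ and has label $\sigma$ there, and $\LL\models\theta_{\sigma,\tau}(\pi(\bar a),\bar w)$. The classes $\bar w$ are then disjoint from $\pi(\bar a)$ and have the colors required by $\tau$. So there is $\bar b$ in $U_\LL$ such that $\pi(\bar b)=\bar w$ and $\bar a\bar b$ has the table of $\tau$. Add to the entries of $\bar b$ nonzero elements of distinct, sufficiently low summands. This preserves the table and makes $\bar b$ independent over $\Q G_s$. Let $M'$ be the image of the group of $\tau$ under the linear map taking the standard basis to $\bar a\bar b$. Since $\tau$ extends $\sigma$, we may amalgamate $G_s$ and $M'$ over $\gen{\bar a}$. Let $G_{s+1}$ be the result.
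\end{itemize}

\noindent\emph{Verification.}
Let $G=\bigcup_sG_s$. By purity, a tuple from $G_s$ has the same label in $G_s$ as in $G$. By (a) we have $\Q G=U_\LL$, so $G$ is quadratic and $S(G)\cong\LL$. Also $\dim G/pG=\sup_s\min(\dim G_s,n_p)=n_p$. By (b), $G$ is dense in $U_\LL$, and hence so is each $nG$. Thus $G\models T$. Task (c) secures (P5).

For (P4), let $\bar a$ be good and let $\bar c$ be arbitrary. Choose $s$ such that $G_s$ contains $\bar a\bar c$ and $\Q G_s=U_X$ for some $X$. By Lemma \ref{separated} there is a separated $\bar a\bar b$ with $\gen{\bar a\bar b}=G_s$. It has $2|X|$ entries, at most two in each of $|X|$ classes, and hence exactly two in each. Since $G_s\in\F$, it is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
The members of $\K$ have infinite dimension, so they have no $\Sigma_3$ Scott sentence. Lemma \ref{colored} and Propositions \ref{transfer} and \ref{dense projection} therefore realize all possible complexities $\geq\Pi_3$. The three remaining complexities require finite dimension, which forces $\sup_pn_p<\infty$. Assume this from now on.

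Suppose that $G\models T$ has a $\Pi_2$ Scott sentence. Its orbits are $\Sigma_1$-definable, so they are preserved by the embeddings $x\mapsto nx$. Hence $G$ is divisible, and then $G\cong\Q$ by Observation \ref{down}. Conversely, $\Q$ is characterized by the $\Pi_2$ sentence saying that it is a divisible ordered abelian group of dimension one. This settles $\Pi_2$.

A full model $G$ has a $\Pi_3$ Scott sentence. Indeed, fix a maximal independent tuple $\bar a$. The sentence asserts $T$, bounds the dimension, and uses Lemma \ref{definable} to say that some tuple has the same quantifier free type and the same group $\Lambda$ as $\bar a$. If only finitely many $n_p$ are nonzero, then every finite-dimensional model is full, so $\Sigma_3$ does not occur.

Let $k=\max(2,\sup_pn_p)$, choose linearly independent reals $\xi_1,\dots,\xi_k$, and put $H_0=\sum_{i\leq k}Z_i\xi_i$. This dense subgroup of $\R$ is a full model of $T$. It has both a $\Sigma_3$ and a $\Pi_3$ Scott sentence and is not isomorphic to $\Q$. By Theorem \ref{possible}, $\SC(H_0)=\dS_2$.

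Finally, suppose that infinitely many $n_p$ are nonzero. We adapt an argument for subgroups of $\Q$ from \cite[Proposition 3.2]{HKM}; see also \cite{KS}. Let $H_1=\sum_pp^{-1}H_0$, which is again a $k$-dimensional model of $T$. Each of its elements is divisible by almost every prime. Suppose that $H_1\models\psi(\xi_1,\bar b)$, where $\psi$ is $\Pi_1$. Choose $p$ with $n_p\neq0$ that divides all entries of $\bar b$. Since $x\mapsto px$ is an embedding, $H_1\models\psi(\xi_1/p,\bar b/p)$. But $p$ divides $\xi_1$ and does not divide $\xi_1/p$. Thus the orbit of $\xi_1$ is not $\Sigma_2$-definable, and $\SC(H_1)=\Sigma_3$.
\end{proof}

\section{Further Questions}\label{questions}

Theorem \ref{main} fixes the residues and lets the Archimedean classes vary. One can also do the opposite.

\begin{question}
Given a linear order $\LL$, which complexities are realized by Presburger groups whose nonstandard classes have order type $\LL$?
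\end{question}

Proposition \ref{sigma4} shows that $\Sigma_4$ already occurs when $\LL$ is a single point.

\begin{question}
Does every complete theory of nontrivial ordered abelian groups of finite regular rank realize all possible complexities $\geq\Pi_3$?
\end{question}

Theorems \ref{main} and \ref{regular} give a positive answer for regular rank one.

\end{document}
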